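\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz-cd,geometry,url}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{maintheorem}[prop]{Main Theorem}
\theoremstyle{definition}
\newtheorem{df}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{construction}[prop]{Construction}
\newtheorem{recoll}[prop]{Recollection}
\newtheorem{notation}[prop]{Notation}

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\dcrit}{dCrit}
\DeclareMathOperator{\tot}{Tot}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\lsym}{LSym}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\incl}{inc}
\newcommand{\res}{\mathrm{Res}_{JF}}
\newcommand{\Liouv}{\mathrm{Liouv}}
\newcommand{\dinf}{d_{\mathrm{Inf}}}
\newcommand{\hPi}{\widehat{\Pi}}
\newcommand{\dL}{\mathbb{L}}
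\newcommand{\dT}{\mathbb{T}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dq}{/\!\!/}

\title{A short proof of the $(-1)$-shifted Darboux theorem\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fu proved that, in characteristic $p>2$, a derived scheme with an infinitesimal $(-1)$-shifted symplectic form is Zariski locally a derived critical locus, the two symplectic forms differing by a \textit{jet-Frobenius residue} \cite{Fu}.

We give a short proof of this theorem, which also covers $p=2$. By the Hurewicz theorem, every exact $2$-form of degree $-1$ on a finitely presented affine derived scheme, degenerate or not, is pulled back from a derived critical locus. For a symplectic form, a dimension count turns this map into a Darboux chart. The residue comes from faithfully flat descent along the Frobenius of a polynomial ring.
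\end{abstract}

\section{Introduction}

Moduli spaces of sheaves on complex Calabi--Yau $3$-folds are $(-1)$-shifted symplectic, by the work of Pantev--To\"en--Vaqui\'e--Vezzosi \cite{PTVV}. Donaldson--Thomas theory uses this structure through the Darboux theorem of Brav--Bussi--Joyce \cite{BBJ} and Bouaziz--Grojnowski \cite{BG}. It provides local models $\dcrit(\cU,f)$, the derived critical loci of functions $f$ on smooth varieties $\cU$.

Fu \cite{Fu} found an analogue in characteristic $p>2$, with de Rham cohomology replaced by Antieau's derived infinitesimal cohomology \cite{AntI}. His proof integrates a Lagrangian foliation to a formal scheme, builds a formal chart by analysing square-zero extensions, and then algebraizes that chart. We prove the theorem without these three steps.

\paragraph{Residues and Darboux charts.}
Let $\hPi_B$ be the Hodge-completed derived infinitesimal cohomology of a simplicial commutative algebra $B$ over a field $k$ of characteristic $p$. The Hodge filtration gives an exact sequence
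\begin{equation}\label{e: exact}
\pi_0\big(\hPi_B/F_2\big)\xrightarrow{\dinf}\pi_{-1}F_2\hPi_B\xrightarrow{\incl}\pi_{-1}\hPi_B .
\end{equation}
The first two groups classify the \textit{exact} and the \textit{closed} infinitesimal $2$-forms of degree $-1$. Closed forms need not be locally exact. Fu accounts for this with a map
\[\cJ:\prod_{n\ge1}\pi_0B^{(n)}\to\pi_{-1}F_2\hPi_B,\]
where $B^{(n)}$ is the $n$-th Frobenius twist over $k$ (Construction \ref{c: JF}). A \textit{jet-Frobenius residue} of a closed form $\omega$ is a class $\res=\cJ(g)$, with $g\in\prod_{n\ge2}\pi_0B^{(n)}$, such that $\incl\res=\incl\omega$.

\begin{maintheorem}\label{main}
Let $k$ be a field of characteristic $p>0$, let $X$ be a derived scheme locally of finite presentation over $k$, and let $\omega$ be an infinitesimal symplectic form of degree $-1$ on $X$. Then every point $x\in|X|$ admits
\begin{enumerate}[label=(\arabic*)]
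\item an affine open neighbourhood $i:U=\spec B\hookrightarrow X$;
\item a smooth $k$-variety $\cU$, a closed immersion $j:U\to\cU$ and a function $f:\cU\to\bA^1_k$;
\item an equivalence $\phi:U\simeq\dcrit(\cU,f)$ over $\cU$;
\item a jet-Frobenius residue $\res\in\pi_{-1}F_2\hPi_B$ of $i^*\omega$;
\item a homotopy $\eta:i^*\omega\sim\phi^*\omega_f+\res$, where $\omega_f$ is the canonical form on $\dcrit(\cU,f)$ {\normalfont(Construction \ref{c: dcrit})}.
\end{enumerate}
For a derived Deligne--Mumford stack $X$, such data exist with $i$ an \'etale neighbourhood of $x$.
\end{maintheorem}

\begin{remark}
For $p>2$ this is \cite[Main Theorem 1.4]{Fu}. The field $k$ may be imperfect, and $x$ need not be closed. We take only definitions from \cite{Fu}.
\end{remark}

\paragraph{Mapping to a critical locus.}
The idea is to construct $\phi$, already compatible with the forms, before using non-degeneracy. Embed $U$ in a smooth affine variety $\cU$. A function $f$ on $\cU$ together with a null-homotopy of the section $df|_U$ of $\Omega_\cU|_U$ gives an exact form on $U$, and the Hurewicz theorem shows that all exact forms arise in this way. But such a null-homotopy is the same thing as a map $\phi:U\to\dcrit(\cU,f)$ over $\cU$, and the associated closed form is $\phi^*\omega_f$ (Proposition \ref{prop: pullback}).

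If this form is non-degenerate, then $\phi$ is split surjective on cotangent complexes. If also $\cU$ has the least possible dimension at $x$, there is no room for a kernel, so $\phi$ is an equivalence near $x$ (Proposition \ref{prop: count}). The function $f$ is algebraic from the start. No explicit description of the second graded piece of $\hPi_B$ is needed, and that is where $p>2$ enters in \cite[\S5.1]{Fu}.

\paragraph{Frobenius descent.}
It remains to make $\omega$ exact by subtracting a residue. Fu deduces this from a general Poincar\'e-type lemma, whose proof uses descendability and a duality with partition Lie algebroids. Over perfect fields, see also Antieau \cite{AntI,AntII}, who credits Mathew. We need only the case of a derived zero locus in affine space. There the obstruction is a $1$-cocycle in a complex of ordinary rings, and it can be treated by hand (Proposition \ref{prop: residue}).

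\paragraph{Related work.}
Minimal embeddings, and the extraction of the potential from a primitive of $\omega$, go back to the cdga computations of \cite[\S5]{BBJ}. Joyce describes the classical counterparts of exact forms by functions on $\cU$ modulo the square of the ideal of $U$. He also shows that, on a scheme already known to be a d-critical locus, any representative on a minimal $\cU$ gives a chart \cite[Theorem 2.1, Proposition 2.7]{Joy}. Section \ref{sec: charts} can be read as a derived version of these facts. Over $\mathbb{C}$, Park constructs maps to derived critical loci as moment maps of symplectic fibrations \cite[Corollary A]{Par}, and Hennion--Holstein--Robalo describe formal charts through exact structures and Lagrangian fibrations \cite{HHR}. In \S\ref{sec: exactness}, the \v{C}ech--Alexander complex is Grothendieck's, the contracting homotopy argument is modelled on Bhatt--de Jong \cite{BdJ}, and the use of Frobenius descent to compute infinitesimal cohomology is due to Ogus \cite{Ogu}.

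\paragraph{Arrangement of the paper.}
Section \ref{sec: prelim} contains two standard lemmas and the definition of infinitesimal symplectic forms. Section \ref{sec: exactness} produces the residue. Section \ref{sec: charts} produces the chart and concludes the proof.

\section{Derived geometry and infinitesimal forms}\label{sec: prelim}

\subsection{Closed immersions}

\begin{notation}
Throughout, $k$ is a field of characteristic $p>0$, and an \textit{algebra} is a simplicial commutative $k$-algebra. We grade homologically. Write $\dL_B:=\dL_{B/k}$, with dual $\dT_B$. An algebra $B$ is \textit{finitely presented} if $\pi_0B$ is finitely generated and $\dL_B$ is perfect. A \textit{surjection} of algebras is a map which is onto on $\pi_0$. Polynomial rings have finitely many variables. The derived quotient of $A$ by $s=(s_1,\ldots,s_r)$ is
\[A\dq(s):=A\otimes^L_{k[y_1,\ldots,y_r]}k,\]
where $y_i$ maps to $s_i$ in $A$ and to $0$ in $k$.

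For $x\in\spec B$ and a $B$-module $M$, put $M(x):=M\otimes^L_B\kappa(x)$. To \textit{shrink} around $x$ is to invert a function that does not vanish at $x$.
\end{notation}

\begin{recoll}[Hurewicz theorem, {\cite[Proposition 25.3.6.1]{SAG}}]\label{r: Hurewicz}
Let $A\to B$ be a map of algebras with fibre $I$. The universal derivation induces a map $I\to\dL_{B/A}[-1]$. If $I$ is $m$-connective for some $m\ge0$, then so is $\dL_{B/A}[-1]$, and this map gives an isomorphism of ordinary modules
\[\pi_0B\otimes_{\pi_0A}\pi_mI\xrightarrow{\cong}\pi_{m+1}\dL_{B/A}.\]
In particular, $\pi_0I\to\pi_1\dL_{B/A}$ is onto whenever $A\to B$ is a surjection.
\end{recoll}

\begin{lemma}\label{l: iso}
Let $A\to B$ be a surjection of finitely presented algebras, and suppose that $\dL_{B/A}(x)\simeq0$ at a point $x\in\spec B$. Then $A[a^{-1}]\simeq B[a^{-1}]$ for some $a\in\pi_0A$ not vanishing at $x$.
\end{lemma}
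\begin{proof}
The module $\dL_{B/A}$ is perfect, so it vanishes after shrinking. Let $I$ be the fibre of $A\to B$, and let $J=\ker(\pi_0A\to\pi_0B)$ be the image of $\pi_0I$. Recollection \ref{r: Hurewicz} gives $\pi_0I=J\cdot\pi_0I$, hence $J=J^2$. By Nakayama's lemma we can shrink until $J=0$. Now $\pi_0A=\pi_0B$, and Recollection \ref{r: Hurewicz} gives $\pi_mI=0$ by induction on $m$.
\end{proof}

\begin{lemma}\label{l: presentation}
Let $B$ be finitely presented, and suppose that $\pi_i\dL_B(x)=0$ for $i\ge2$. After shrinking around $x$, there exist
\begin{enumerate}[label=(\arabic*)]
\item an equivalence $B\simeq P\dq(s_1,\ldots,s_r)$ with $P$ a polynomial ring;
\item a surjection $R\to B$ from a smooth domain of dimension $\dim_{\kappa(x)}\pi_0\dL_B(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose a surjection $P\to B$ from a polynomial ring, with fibre $I$. By the transitivity sequence and Recollection \ref{r: Hurewicz}, $\dL_{B/P}(x)$ is concentrated in degree $1$, where it is spanned by the image of $\pi_0I$. Pick elements of $\pi_0I$ that map to a basis. Each is a polynomial $s_i$ with a null-homotopy of its image in $B$, so together they define a surjection $A:=P\dq(s)\to B$. The module $\dL_{A/P}[-1]$ is free on the classes of the $s_i$. Thus $\dL_{A/P}(x)\to\dL_{B/P}(x)$ is an equivalence, and $\dL_{B/A}(x)\simeq 0$. Lemma \ref{l: iso} gives $a\in P$, not vanishing at $x$, with
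\[B[a^{-1}]\simeq A[a^{-1}]\simeq P[z]\dq(s,az-1).\]
The last equivalence also shows that (1) survives further shrinking.

(2) Write $B=P\dq(s)$ with $\spec P=\bA^e_k$. Then $\pi_0\dL_B(x)$ is the quotient of $\Omega_P(x)$ by the span of the $ds_i$. Reorder so that $ds_1,\ldots,ds_c$ form a basis of this span. By the Jacobian criterion, $(s_1,\ldots,s_c):\bA^e_k\to\bA^c_k$ is smooth near $x$. Hence $R:=P\dq(s_1,\ldots,s_c)$ becomes an ordinary smooth domain of dimension $e-c$ after shrinking.
\end{proof}

\subsection{Infinitesimal symplectic forms}

\begin{recoll}[\cite{AntI}]\label{r: inf}
The functor $\cA\mapsto(F_0\cA\to\gr_0\cA)$, from $\mathbb{N}$-filtered derived commutative $k$-algebras to arrows of derived commutative $k$-algebras, has a left adjoint $(A\to B)\mapsto F\Pi_{B/A}$. This is \textit{derived infinitesimal cohomology} with its decreasing Hodge filtration. Its graded pieces are
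\[\gr_m\Pi_{B/A}\simeq\lsym^m_B(\dL_{B/A}[-1]),\]
and the boundary map $\gr_0\to\gr_1[1]$ is the universal derivation. We write $F\hPi_{B/A}$ for the completion, put $\hPi_{B/A}:=F_0\hPi_{B/A}$, and omit $A$ when $A=k$. In particular,
\[E(B):=\hPi_B/F_2\simeq\fib(d:B\to\dL_B).\]
\end{recoll}

\begin{df}[{\cite[\S3.2]{Fu}}]
Let $B$ be finitely presented. An \textit{infinitesimal closed $2$-form of degree $-1$} on $\spec B$ is a point $\omega$ of $\Omega^\infty(F_2\hPi_B[1])$. The natural maps $F_2\hPi_B\to\gr_2\Pi_B\to(\wedge^2\dL_B)[-2]$ give it an underlying $2$-form, and hence a map
\[\Theta_\omega:\dT_B[1]\to\dL_B.\]
The form is \textit{symplectic} if $\Theta_\omega$ is an equivalence. A symplectic form on a derived scheme or Deligne--Mumford stack restricts to such a form on each affine \'etale chart.
\end{df}

The symplectic forms make up a union of components of the space of closed forms. So two of them are homotopic exactly when their classes in $\pi_{-1}F_2\hPi_B$ agree. We shall use three immediate consequences of the definition.
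\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Adding a form that lifts to $F_3\hPi_B$ does not change $\Theta_\omega$.
\item\label{F2} For $\phi:\spec B\to\spec A$, the map $\Theta_{\phi^*\omega}$ factors through $D\phi:B\otimes_A\dL_A\to\dL_B$. Indeed, it is $D\phi\circ\phi^*\Theta_\omega\circ(D\phi)^\vee[1]$.
\item\label{F3} If $\spec B$ carries a symplectic form, then $\pi_i\dL_B(x)$ is dual to $\pi_{1-i}\dL_B(x)$. As $\dL_B$ is connective, these spaces vanish for $i\ne0,1$, and the remaining two have the same dimension.
\end{enumerate}

\section{Local exactness modulo $\res$}\label{sec: exactness}

In this section $P=k[t_1,\ldots,t_e]$ and $B=P\dq(s_1,\ldots,s_r)$. Let $Q^\bullet:=P^{\otimes_k(\bullet+1)}$ be the \v{C}ech nerve of $k\to P$. Put $K_j:=\ker(Q^j\to P\to\pi_0B)$, and let $\widehat{Q}^j$ be the ordinary $K_j$-adic completion of $Q^j$. If $t_{l,a}$ denotes the copy of $t_l$ in the $a$-th factor and the $s_i$ are placed in the $0$-th factor, then
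\begin{equation}\label{e: generators}
B\simeq Q^j\dq(s_i,\ t_{l,a}-t_{l,0}),\qquad 1\le i\le r,\quad 1\le l\le e,\quad 1\le a\le j.
\end{equation}
In particular, these elements generate $K_j$.

\begin{lemma}[\v{C}ech--Alexander complex]\label{l: CA}
There is an equivalence $\hPi_B\simeq\tot\widehat{Q}^\bullet$. For $B=P$, it matches the Hodge filtration with the adic one. The map $\hPi_P\to\hPi_B$ corresponds to the natural map between the two completions of $Q^\bullet$.
\end{lemma}
\begin{proof}
We first show that $F\hPi_B\to\tot F\hPi_{B/Q^\bullet}$ is an equivalence. Both sides are complete, so we may pass to $\gr_m$. Write $P=\sym_kV$ and $Q^\bullet=\sym_kV^\bullet$, where $V^j=V^{\oplus(j+1)}$. The transitivity sequence
\[\dL_B[-1]\to\dL_{B/Q^\bullet}[-1]\to B\otimes_kV^\bullet\]
gives $\gr_m\Pi_{B/Q^\bullet}$ a finite filtration with graded pieces
\[\lsym^{m-i}_B(\dL_B[-1])\otimes_k\sym^i_kV^\bullet,\qquad 0\le i\le m.\]
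The piece $i=0$ is the constant diagram $\gr_m\Pi_B$. The identity of $V^\bullet$ is cosimplicially homotopic to zero: assign to $\alpha:[j]\to[1]$ the projector of $V^j$ onto the summands indexed by $\alpha^{-1}(0)$. So the pieces with $i>0$ have zero totalization, as required.

Next we compute the terms. Both $F\Pi_{k/k[y]}$ and the $(y)$-adically filtered ring $k[y]=k[y_1,\ldots,y_u]$ corepresent $\cA\mapsto(\Omega^\infty F_1\cA)^u$, so they agree. Send the $y_i$ to the elements listed in (\ref{e: generators}). Since $F\Pi$ preserves pushouts,
\[F_m\Pi_{B/Q^j}\simeq Q^j\otimes^L_{k[y]}(y)^m .\]
For $B=P$ the map $k[y]\to Q^j$ is flat, and this is the adic filtration. In general, the ideals $(y)^m$ and $(y_1^m,\ldots,y_u^m)$ are cofinal in each other, so
\[\hPi_{B/Q^j}\simeq\lim_mQ^j\dq(y_1^m,\ldots,y_u^m)\simeq\widehat{Q}^j .\]
The last step holds because, over a noetherian ring, this tower of Koszul complexes is pro-isomorphic to the tower of ordinary quotients \cite[Tag 0921]{Stacks}.

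Finally, the cosimplicial structure maps and the maps induced by $P\to B$ are now homomorphisms of ordinary complete rings extending the given maps on $Q^\bullet$. They respect the ideals of definition, so they are the continuous extensions.
\end{proof}

\begin{construction}[{\cite[\S4.1]{Fu}}]\label{c: JF}
The relative Frobenius identifies $P^{(n)}$ with the subring $k[t_1^{p^n},\ldots,t_e^{p^n}]$ of $P$. For $g$ in this subring, the coboundary $\partial g:=g\otimes1-1\otimes g$ lies in the $p^n$-th power of the ideal of the diagonal. This gives a map $P^{(n)}\to\hPi_P/F_{p^n}$, natural in $P$. By left Kan extension, followed by the boundary map, one obtains
\[C^{(n)}\to\hPi_C/F_{p^n}\to F_{p^n}\hPi_C[1]\]
for every algebra $C$. The filtration is complete, so these maps can be summed over $n\ge1$, as the limit over $m$ of the finite sums modulo $F_m$. On $\pi_0$ the sum is the \textit{jet-Frobenius power map}
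\[\cJ:\prod_{n\ge1}\pi_0C^{(n)}\to\pi_{-1}F_2\hPi_C .\]
It is natural in $C$. For $C=P$, it sends $(g_n)$ to the class of the cocycle $\sum_n\partial g_n$.
\end{construction}

\begin{prop}\label{prop: residue}
The map $\incl\circ\cJ:\prod_{n\ge2}\pi_0B^{(n)}\to\pi_{-1}\hPi_B$ is onto. Hence every closed $2$-form of degree $-1$ on $\spec B$ has a jet-Frobenius residue.
\end{prop}
\begin{proof}
For $q=p^n$, let $K_j^{[q]}$ be the ideal generated by the $q$-th powers of the elements of $K_j$. These ideals define the $K_j$-adic topology. By (\ref{e: generators}), $K_j^{[q]}$ is generated by the elements $t_{l,a}^q-t_{l,0}^q$ and $s_i^q\in P^{(n)}$. Therefore $Q^\bullet/K_\bullet^{[q]}$ is the \v{C}ech nerve of the map of ordinary rings
\[P^{(n)}/(s_1^q,\ldots,s_r^q)\to P/(s_1^q,\ldots,s_r^q),\]
which is free of rank $q^e$. Faithfully flat descent \cite[Tag 023M]{Stacks} gives
\[H^0\big(Q^\bullet/K_\bullet^{[q]}\big)=P^{(n)}/(s_1^q,\ldots,s_r^q),\qquad H^1\big(Q^\bullet/K_\bullet^{[q]}\big)=0 .\]

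By Lemma \ref{l: CA}, a class in $\pi_{-1}\hPi_B$ is represented by a cocycle $c\in\widehat{Q}^1$. Since $H^1$ vanishes, for each $n\ge2$ there is $b_n\in P$ with $c\equiv\partial b_n$ modulo $K_1^{[p^n]}$. Then $b_{n+1}-b_n$ is a $0$-cocycle modulo $K_\bullet^{[p^n]}$, and the formula for $H^0$ lets us write
\[b_{n+1}-b_n=g_n+h_n,\qquad g_n\in P^{(n)},\quad h_n\in K_0^{[p^n]} .\]
The series $h:=b_2+\sum_{n\ge2}h_n$ converges in $\widehat{Q}^0$, and
\[c=\lim_n\partial b_n=\partial h+\sum_{n\ge2}\partial g_n .\]
By the naturality of $\cJ$ along $P\to B$, the class of $c$ is $\incl\cJ(g)$, where $g$ is the image of $(g_n)_{n\ge2}$ in $\prod_{n\ge2}\pi_0B^{(n)}$.
\end{proof}

\section{Darboux charts}\label{sec: charts}

In this section $\cU=\spec R$ is a smooth affine $k$-variety.

\subsection{Exact forms come from critical loci}

\begin{construction}[{\cite[\S2.2]{PTVV}, \cite[\S\S5.2, 6.2]{Fu}}]\label{c: dcrit}
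For $f\in R$, the derived critical locus $\dcrit(\cU,f)$ is the fibre product of the two sections $0,df:\cU\to T^*\cU$. The Liouville $1$-form on $T^*\cU$ gives a point $\Liouv$ of $E[1]=\cofib(d:\mathcal{O}\to\dL)$, and $\dinf\Liouv$ is the canonical symplectic form.

The pullbacks of the Liouville form along the two sections are the differentials of the functions $0$ and $f$. These functions therefore provide null-homotopies in $\cofib(d)$, whose images under $\dinf$ are the Lagrangian structures of the sections. On $\dcrit(\cU,f)$ the two null-homotopies combine into a loop
\[\lambda_f:\quad 0\sim0^*\Liouv\sim(df)^*\Liouv\sim0\]
in $E[1]$, that is, into a point of $E$. The canonical form of the Lagrangian intersection is $\omega_f=\dinf\lambda_f$.
\end{construction}

The next statement involves no non-degeneracy. It is also independent of the orientation of the loop, since $\lambda$ may be replaced by $-\lambda$.

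\begin{prop}\label{prop: pullback}
Let $R\to B$ be a surjection, and let $\lambda\in\pi_0E(B)$. Then there are a function $f\in R$ and a map $\phi:\spec B\to\dcrit(\cU,f)$ over $\cU$ such that $\phi^*\lambda_f=\lambda$.
\end{prop}
\begin{proof}
The naturality of $d$ gives the right-hand square below. Define $W$ and $\tau$ by taking horizontal fibres:
\[\begin{tikzcd}
W \arrow[r] \arrow[d,"\tau"'] & R \arrow[r,"1\otimes d"] \arrow[d] & B\otimes_R\Omega_R \arrow[d,"\rho"]\\
E(B) \arrow[r] & B \arrow[r,"d"] & \dL_B .
\end{tikzcd}\]
The map between the vertical fibres of the right-hand square is the Hurewicz map $I\to\dL_{B/R}[-1]$, where $I=\fib(R\to B)$. Thus
\[\fib(\tau)\simeq\fib\big(I\to\dL_{B/R}[-1]\big).\]
Since $I$ is connective and the Hurewicz map is onto on $\pi_0$ (Recollection \ref{r: Hurewicz}), we get $\pi_{-1}\fib(\tau)=0$. So $\lambda$ lifts to a point of $W$. This point consists of a function $f\in R$ and a path $\gamma$ from $0$ to $1\otimes df$ in $\Omega^\infty(B\otimes_R\Omega_R)$, and $\lambda$ is the class of $(f|_B,\rho\gamma)$.

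Now $\Omega^\infty(B\otimes_R\Omega_R)$ is the space of maps $\spec B\to T^*\cU$ over $\cU$. The path $\gamma$ joins the restrictions of the sections $0$ and $df$, so it is a map $\phi:\spec B\to\dcrit(\cU,f)$ over $\cU$.

By the definition of the Liouville form, its pullback along $\alpha\in\Omega^\infty(B\otimes_R\Omega_R)$ is $\rho(\alpha)$, naturally in $\alpha$. Therefore $\phi^*\lambda_f$ is the loop in $\cofib(d)$ that follows $\rho\gamma$ from $0$ to $d(f|_B)$ and returns along the null-homotopy provided by $f|_B$. This loop is the image of $(f|_B,\rho\gamma)$ under the standard equivalence $\fib(d)\simeq\cofib(d)[-1]$. Hence $\phi^*\lambda_f=\lambda$.
\end{proof}

\subsection{Minimal embeddings}

\begin{prop}\label{prop: count}
Let $R\to B$ be a surjection with $B$ finitely presented, and let $x\in\spec B$ satisfy $\dim_{\kappa(x)}\pi_0\dL_B(x)=\dim\cU$. Let $\phi:\spec B\to\dcrit(\cU,f)$ be a map over $\cU$ such that $\phi^*\omega_f$ is symplectic. Then $\phi$ becomes an equivalence after shrinking $\cU$ around $x$.
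\end{prop}
\begin{proof}
Put $n:=\dim\cU$ and $\spec A:=\dcrit(\cU,f)$. As $\spec A\to\cU$ is a base change of the zero section of $T^*\cU$, the map $R\to A$ is a surjection and $\dL_{A/R}[-1]$ is a vector bundle of rank $n$. So $A$ is finitely presented, and the sequence $A\otimes_R\Omega_R\to\dL_A\to\dL_{A/R}$ shows that $\pi_*\dL_A(x)$ has total dimension at most $2n$. By \ref{F3}, $\pi_*\dL_B(x)$ has total dimension exactly $2n$.

By \ref{F2}, the equivalence $\Theta_{\phi^*\omega_f}$ factors through $D\phi$. Hence $\pi_*\dL_A(x)\to\pi_*\dL_B(x)$ is onto, and it is bijective by comparing dimensions. Thus $\dL_{B/A}(x)\simeq0$. Apply Lemma \ref{l: iso} to the surjection $A\to B$, and invert a lift to $R$ of the resulting element $a\in\pi_0A$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Choose an affine neighbourhood $i:\spec B\to X$ of $x$, open if $X$ is a derived scheme and \'etale in the Deligne--Mumford case. By \ref{F3}, Lemma \ref{l: presentation} applies. After shrinking, $B$ is a derived quotient of a polynomial ring, and there is a closed immersion $j:\spec B\to\cU$ into a smooth affine variety of dimension $\dim_{\kappa(x)}\pi_0\dL_B(x)$.

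Proposition \ref{prop: residue} gives a jet-Frobenius residue $\res$ of $i^*\omega$. By (\ref{e: exact}), we have $i^*\omega-\res=\dinf\lambda$ for some $\lambda\in\pi_0E(B)$. Proposition \ref{prop: pullback} then gives $f$ and $\phi$ with $\phi^*\lambda_f=\lambda$, so that
\begin{equation}\label{e: final}
i^*\omega=\phi^*\omega_f+\res\qquad\text{in }\pi_{-1}F_2\hPi_B .
\end{equation}
The residue lifts to $F_{p^2}\hPi_B$, and $p^2\ge3$. By \ref{F1}, the form $\phi^*\omega_f$ is therefore symplectic, and Proposition \ref{prop: count} makes $\phi$ an equivalence after shrinking $\cU$.

The formation of $\dcrit(\cU,f)$, $\omega_f$, $\cJ$ and $\incl$ commutes with restriction to open subsets. So after this shrinking $\res$ is still a jet-Frobenius residue of $i^*\omega$, and (\ref{e: final}) still holds. This equality provides the homotopy $\eta$.
\end{proof}

\begin{remark}
Propositions \ref{prop: pullback} and \ref{prop: count} make no use of the characteristic. With Lemma \ref{l: presentation}, they prove the Darboux theorem for exact $(-1)$-shifted symplectic forms over any field, and the chart respects the exact structure.
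\end{remark}

\end{document}
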